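\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof that the Whittaker brane is the big tilting sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Jin identifies the big tilting sheaf on a flag variety with a
fiber of the unipotent moment map, viewed as a Lagrangian brane. We give a
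short proof in which every Floer complex has at most one generator. We also
give direct proofs of Jin's general theorems on holomorphic Morse branes in
cotangent bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a complex semisimple group, $B$ a Borel subgroup, and $N$ the
unipotent radical of $B$. The Schubert-constructible perverse sheaves on
$\cB=G/B$ give a geometric model of the principal block of category $\cO$.
Exactly one indecomposable tilting object among them has full support; it is
called the \emph{big tilting sheaf}. It can be obtained by Morse theory
\cite{Nad06}, by averaging a Whittaker sheaf \cite{FG,BY}, or as a sheaf of
nearby cycles \cite{Cam}. Jin \cite{Jin16} found a Lagrangian that represents
it in the Fukaya category $F(T^*\cB)$.

Let $\mu_N:T^*\cB\to\fn^*$ be the moment map of $N$. Let $\psi\in\fn^*$ be a
character of $\fn$ that is nonzero on every simple root space, and put
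$L_\psi=\mu_N^{-1}(\psi)$. This is the graph of an exact one-form over the open
Schubert cell, so it has a canonical brane structure.

\begin{thm}[{\cite[Theorem 1.1]{Jin16}}]\label{thm:big}
The brane $L_\psi$ is an object of $F(T^*\cB)$. The Nadler--Zaslow
correspondence takes $L_\psi[\dim_\bC\cB]$ to the big tilting sheaf.
\end{thm}

The proof in \cite{Jin16} first controls holomorphic polygons on $L_\psi$ by an
area estimate. It then identifies $L_\psi$ with a linking disc in a partially
wrapped Fukaya category, and so with a microlocal stalk functor. It ends with
the Morse-theoretic description of tilting sheaves and the multiplicity formula
of \cite{Nad06}. We replace these steps by three observations.

\begin{enumerate}
\item $L_\psi$ is tangent to a Liouville vector field. Cutting this field off
makes $L_\psi$ conic at infinity, so $L_\psi$ fits the original definition of
an object in \cite{NZ}.
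\item $L_\psi$ contains no covector pulled back from $G/P$, for $P\ne B$ a
minimal parabolic. Hence certain Floer complexes have no generators, and the
sheaf of $L_\psi$ has zero direct image on $G/P$.
\item This vanishing, together with the generic stalk, determines all stalks and
costalks and forces indecomposability.
\end{enumerate}

The closest earlier argument is Campbell's \cite{Cam}. He recognizes the nearby
cycles of Whittaker $\mathcal D$-modules as the big projective from the same two
properties, vanishing direct images and generic rank one, and (3) is a variant of
his reasoning. The invariance of $L_\psi$ behind (1) is due to Jin. Modifying a
Liouville form to suit a Lagrangian is a familiar device in Floer theory
(compare \cite{AS}). What we add is the perturbation in (1) and the test branes
in (2).

\subsection{Morse branes in cotangent bundles}\label{sec:setup}
Jin places Theorem \ref{thm:big} in a wider setting. Let $K$ be a smooth
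projective variety with a $\bC^*$-action $a$ that has finitely many fixed points
$p_\alpha$. Let $S_\alpha$ (resp.\ $S^-_\alpha$) be the cell of points $y$ with
$a(u)y\to p_\alpha$ as $u\to0$ (resp.\ $u\to\infty$); see \cite{BB}. Put
\[
\Lambda=\bigcup_\alpha T^*_{S_\alpha}K,\qquad
\Lambda^-=\bigcup_\alpha T^*_{S^-_\alpha}K .
\]
Assume that $\Lambda\cap\Lambda^-$ is the zero section, that is, the two
families of cells are transverse. Let $k$ be the least absolute value of a weight
of $a$ on the spaces $T_{p_\alpha}K$. For a fixed point $x$ of the action
$\xi\mapsto u^ka(u)\xi$ on $T^*K$, set
\[
L_x=\{\xi\in T^*K:\ \lim_{u\to0}u^ka(u)\xi=x\}.
\]

\begin{thm}[{\cite[Theorem 1.2]{Jin16}}]\label{thm:morse}
If $x$ is a smooth point of $\Lambda^-$, then $L_x$ is a holomorphic Morse brane.
That is, $L_x$ is a closed holomorphic Lagrangian and an object of $F(T^*K)$,
its boundary at infinity lies in that of $\Lambda$, and it meets $\Lambda^-$
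only at $x$, transversely.
\end{thm}

In place of the analysis of broken flow lines in \cite{Jin16}, we use a metric
whose square is convex along orbits.

\subsection{The tilting property}
Say $x$ lies over $p_\alpha$, and write $d_\alpha=\dim_\bC S_\alpha$.

\begin{thm}[{\cite[Theorem 1.3]{Jin16}}]\label{thm:tilt}
Suppose in addition that the cells $S_\alpha$ form a Whitney stratification.
Then $L_x[d_\alpha]$ corresponds to a tilting sheaf.
\end{thm}

As in \cite{Nad06,Jin16}, we read off stalks by pairing with the opposite cells.
The pairing lies in one degree because the Lagrangians are holomorphic where they
meet, an idea from \cite{Jin15}.

\subsection{Organization}
Section \ref{sec:sheaves} proves (3), and Section \ref{sec:fukaya} states the
facts about Fukaya categories that we use and proves (1). Section
\ref{sec:morse} treats Theorems \ref{thm:morse} and \ref{thm:tilt}. Section
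\ref{sec:big} proves (2) and Theorem \ref{thm:big}. It does not use Section
\ref{sec:morse}, so a reader interested only in Theorem \ref{thm:big} can skip
that section.

\section{Tilting perverse sheaves}\label{sec:sheaves}

\subsection{Conventions}
A sheaf is a bounded constructible complex of $\bC$-vector spaces. All functors,
including $\Hom$ and $\Gamma$, are derived, and $\bD$ is Verdier duality. Given a
complex Whitney stratification $\cS$, write $Sh_\cS$ for the category of
$\cS$-constructible sheaves. An object $\cF\in Sh_\cS$ is \emph{tilting} if, on
each stratum $S$, the stalks of both $\cF$ and $\bD\cF$ lie in degree
$-\dim_\bC S$. Such a sheaf is perverse.

Fix a maximal torus $T\subset B$, with Weyl group $W$ and longest element $w_0$.
Let $p_w=wB\in\cB$ and $S_w=Np_w$, and let $n=\ell(w_0)=\dim_\bC\cB$. For the
Schubert stratification $\cS=\{S_w\}$, there is a unique indecomposable tilting
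sheaf with support $\cB$ \cite[1.4]{BBM}. This is the big tilting sheaf.

\subsection{A criterion}
For a simple reflection $s$, let $\pi_s:\cB\to G/P_s$ be the associated
$\bP^1$-bundle. It maps each $S_w$ onto a Schubert cell, as a trivial bundle with
fiber a point or a line. So $\pi_{s*}$ preserves Schubert-constructibility.

\begin{lemma}\label{lem:criterion}
Let $\cF\in Sh_\cS(\cB)$. Suppose that $\cF_{p_{w_0}}\simeq\bC[n]$ and that
$\pi_{s*}\cF=0$ for all simple reflections $s$. Then $\cF$ is the big tilting
sheaf.
\end{lemma}

\begin{proof}
If $ws>w$, the fiber of $\pi_s$ through $p_w$ is the union of $p_w$ and an affine
line in $S_{ws}$. The compactly supported cohomology of $\cF$ on this line is
$\cF_{p_{ws}}[-2]$, and its cohomology on the whole fiber is zero. The resulting
exact triangle gives $\cF_{p_w}\simeq\cF_{p_{ws}}[-1]$. By descending induction
on length,
\begin{equation}\label{eq:stalks}
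\cF_{p_w}\simeq\cF_{p_{w_0}}[\ell(w)-n]\qquad\text{for all }w\in W.
\end{equation}
Thus $\cF_{p_w}\simeq\bC[\ell(w)]$. Since $\pi_s$ is proper, $\bD\cF$ satisfies
the same hypotheses. So $\cF$ is tilting, with support $\cB$.

If $\cF=\cF'\oplus\cF''$, one summand has zero stalk at $p_{w_0}$. That summand
is killed by every $\pi_{s*}$, so \eqref{eq:stalks} applies to it and shows that
it is zero. Hence $\cF$ is indecomposable.
\end{proof}

\section{Fukaya categories of cotangent bundles}\label{sec:fukaya}

\subsection{The Nadler--Zaslow correspondence}
Let $K$ be a smooth complex projective variety. Taking real parts identifies its
holomorphic and real cotangent bundles. Write $\lambda$ for the canonical real
one-form, $\omega=d\lambda$, and $Z$ for the Euler vector field, so that
$\iota_Z\omega=\lambda$. Let $r(\xi)=|\xi|$ be the norm for a real analytic
metric on $K$. Compactify $T^*K$ by adding the cosphere bundle. For
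$L\subset T^*K$, let $L^\infty$ be the part of $\overline L$ at infinity, and let
$C(L)$ be the cone of nonzero covectors whose directions lie in $L^\infty$.

The category $F(T^*K)$ of \cite{NZ} is generated by properly embedded exact
Lagrangians $L$ with subanalytic closure and a brane structure. Each $L$ must
also admit a \emph{tame perturbation}: a family that moves $L$ to arbitrarily
near Lagrangians that are tame, in the sense of \cite{Sik}, for the conical metric
on $T^*K$. This is what makes the moduli spaces of polygons compact. As in
\cite{NZ}, auxiliary functions and perturbations are subanalytic, with a large
finite order of differentiability.

We use the following facts.

\begin{enumerate}
\item[(F1)] \cite{NZ,Nad09} There is an equivalence $L\mapsto\cF_L$ from
$F(T^*K)$ to the category of constructible sheaves. Let $i:Y\hookrightarrow K$ be
an oriented, locally closed, subanalytic submanifold, and let $m\geq0$ be any
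function with zero set $\partial Y=\overline Y-Y$. Then $i_*\bC_Y$ corresponds to
the \emph{standard brane}
\[
L_Y=T^*_YK+d\log m=\{\xi\in T^*K|_Y:\ \xi|_{TY}=d\log m|_{TY}\}.
\]
\item[(F2)] \cite{Nad09} If $\cS$ is a Whitney stratification and $C(L)$ lies in
the union of the conormal bundles of its strata, then $\cF_L\in Sh_\cS(K)$.
\item[(F3)] If two branes $L,L'$ are transverse and
$L^\infty\cap L'^\infty=\emptyset$, then $\Hom(\cF_L,\cF_{L'})$ is computed by a
complex with basis $L\cap L'$. This follows from (F1) and the definition of
morphisms in $F(T^*K)$.
\end{enumerate}

A Lagrangian of the form $T^*_YK+dh$ has a canonical grading, carried along the
family $T^*_YK+t\,dh$ from the standard grading of $T^*_YK$. We always use it.
The Lagrangians $L_\psi$ and $L_x$ have this form and are contractible, so their
brane structures (of rank one) involve no other choice.

\subsection{Conic perturbations}
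Let $v$ be a real analytic vector field on $K$. Write $\phi_t$ for its flow, both
on $K$ and on $T^*K$. The lifted flow is generated by the Hamiltonian vector field
$X=X_H$ of $H(\xi)=\xi(v)$, with the convention $\iota_{X_H}\omega=-dH$.

\begin{lemma}\label{lem:perturb}
Let $L\subset T^*K$ be a properly embedded semialgebraic Lagrangian with
$\phi_tL=e^{-t}L$ for all $t$. Suppose that $H=0$ and $Xr\geq0$ on $C(L)$. Then
for small $\epsilon>0$ there is a family of properly embedded exact Lagrangians
$L_\epsilon$, with subanalytic closures, such that:
\begin{enumerate}
\item[(a)] $L_\epsilon=L$ in $\{r\leq1/\epsilon\}$;
\item[(b)] $L_\epsilon$ is conic in $\{r\geq2/\epsilon\}$, and is tame;
\item[(c)] any given neighborhood of $L^\infty$ in the compactification contains
$\overline{L_\epsilon}\cap\{r\geq1/\epsilon\}$ once $\epsilon$ is small enough.
\end{enumerate}
Thus $L$ has a tame perturbation, and any brane structure makes it an object of
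$F(T^*K)$.
\end{lemma}

\begin{proof}
Choose a cutoff function $b=b(r)$ with values in $[0,1]$, equal to $1$ for
$r\leq1$, polynomial for $1\leq r\leq2$, and equal to $0$ for $r\geq2$. The
Liouville vector field of $\lambda'=\lambda-d(bH)$ is
\[
Z'=Z+bX+HX_b .
\]
It equals $Z+X$ for $r\leq1$ and $Z$ for $r\geq2$. Since $X_br=0$, we have
$Z'r=r+b\,Xr$.

The cone $C=C(L)$ is invariant under the commuting flows of $Z$ and $X$, and
$Z'=Z+bX$ on $C$. So a $Z'$-trajectory starting in $C\cap\{r=1\}$ stays in $C$,
where $Z'r\geq r$. Along it we therefore have
\begin{equation}\label{eq:escape}
Z'r>0\ \text{ for }0\leq t\leq1,\qquad r>2\ \text{ at }t=1.
\end{equation}
These conditions are open. As $\epsilon\to0$, the compact sets
$\Sigma_\epsilon=\epsilon L\cap\{r=1\}$ accumulate only on $C\cap\{r=1\}$. So for
small $\epsilon$, \eqref{eq:escape} holds on all trajectories starting in
$\Sigma_\epsilon$. Once they reach $r=2$, they run out along rays.

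By hypothesis $\epsilon L$ is tangent to $Z+X$, which is $Z'$ for $r\le 1$. Let
$L'_\epsilon$ be the union of $\epsilon L\cap\{r\leq1\}$ and the forward
$Z'$-trajectories of $\Sigma_\epsilon$. Since $r$ increases strictly to infinity
on these trajectories, $L'_\epsilon$ is a properly embedded submanifold. The form
$\lambda'=\iota_{Z'}\omega$ vanishes on $\epsilon L\cap\{r\leq1\}$, and the flow of
$Z'$ rescales it, so it vanishes on all of $L'_\epsilon$. Hence $L'_\epsilon$ is
an exact Lagrangian. Its closure is subanalytic, because the trajectories cross
the shell $1\leq r\leq2$ in bounded time under an analytic vector field.

Put $L_\epsilon=\epsilon^{-1}L'_\epsilon$. Then (a) and conicity are clear, and
(c) follows from continuity of the flow for $0\leq t\leq1$. Tameness is a uniform
condition on small balls, and it is automatic on a compact piece. It extends to
the conic end because dilations are expanding homotheties of the conical metric
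near infinity. Finally, $L_\epsilon$ retracts onto $L\cap\{r\leq1/\epsilon\}$, so
it inherits the brane structure of $L$.
\end{proof}

\section{Holomorphic Morse branes}\label{sec:morse}

We work in the setting of \S\ref{sec:setup}, with $n=\dim_\bC K$. Put
$\phi_t=a(e^{t/k})$ and $\Psi_t=e^t\phi_t$. Near $p_\alpha$, choose coordinates
$(z,z')$ that linearize the action, so that $S_\alpha=\{z'=0\}$ and
$S_\alpha^-=\{z=0\}$. Let $(\zeta,\zeta')$ be the dual fiber coordinates. Then
$\phi_t$ multiplies $z_i,z'_j,\zeta_i,\zeta'_j$ by
\[
e^{w_it},\quad e^{-w'_jt},\quad e^{-w_it},\quad e^{w'_jt},
\qquad\text{where }w_i,w'_j\geq1 .
\]
It follows that $\phi_t\xi$ is bounded as $t\to-\infty$ exactly when
$\xi\in\Lambda$, and as $t\to+\infty$ exactly when $\xi\in\Lambda^-$. In
particular, no nonzero covector has a bounded orbit.

\subsection{A convex metric}
The next lemma is a standard argument from the theory of quasi-Anosov systems
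\cite{Mane,Lew}.

\begin{lemma}\label{lem:convex}
The metric can be chosen so that the fiberwise quadratic form $Q=X(r^2)$
satisfies $XQ>0$ off the zero section. For such a metric,
\begin{equation}\label{eq:cones}
\Lambda=\{\xi: Q(\phi_t\xi)\geq0\text{ for all }t\},\qquad
\Lambda^-=\{\xi: Q(\phi_t\xi)\leq0\text{ for all }t\}.
\end{equation}
\end{lemma}

\begin{proof}
Start with any analytic metric $|\cdot|$. We claim that for some $\tau>0$,
\[
|\phi_\tau\xi|^2+|\phi_{-\tau}\xi|^2-2|\xi|^2>0\qquad\text{for all }\xi\neq0 .
\]
If not, there are $\tau_j\to\infty$ and unit covectors $\xi_j$ with
$|\phi_{\pm\tau_j}\xi_j|\leq\sqrt2$. Let $M_j$ be the maximum of $|\phi_t\xi_j|$ on
$[-\tau_j,\tau_j]$, attained at $t_j$. If the $M_j$ are bounded, a limit point of
the $\xi_j$ has a bounded orbit. Otherwise we may assume $M_j\to\infty$. Then
$\tau_j-|t_j|\to\infty$, and a limit point of $\phi_{t_j}\xi_j/M_j$ has a bounded
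orbit. Both limit points are unit covectors, a contradiction.

Now put $r(\xi)^2=\int_{-\tau}^\tau(\tau-|t|)\,|\phi_t\xi|^2\,dt$. Integrating by
parts twice shows that $XQ$ is the expression in the claim. So $r^2$ is convex
along orbits. A convex function is bounded at $-\infty$ (resp.\ $+\infty$), given
that it is nonnegative, exactly when it is nondecreasing (resp.\ nonincreasing).
This gives \eqref{eq:cones}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:morse}}
In the coordinates above, $x=(0,0;c,0)$, where $c_i=0$ unless $w_i=1$. An orbit of
$\Psi_t$ tends to $x$ as $t\to-\infty$ exactly when it eventually lies in the
Lagrangian $\{z'=0,\ \zeta=c\}$. Let $\Omega$ be a small closed ball about $x$ in
this Lagrangian. Then
\[
L_x=\bigcup_{t\geq0}\Psi_t(\Omega)=T^*_{S_\alpha}K+df,
\]
where $f$ is the homogeneous function on $S_\alpha$ that extends $c\cdot z$. So
$L_x$ is a contractible holomorphic Lagrangian, and $\phi_tL_x=e^{-t}L_x$. It is
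semialgebraic by its definition.

Since $x$ is a smooth point, $\Lambda^-$ agrees near $x$ with
$\{z=0,\ \zeta'=0\}$. This meets $\Omega$ only at $x$, and transversely. As
$\Lambda^-$ is $\Psi_t$-invariant, $L_x\cap\Lambda^-=\{x\}$.

By \eqref{eq:cones}, every point of $\partial\Omega$ flows into the open cone
$\{Q>0\}$, and it stays there because $XQ>0$. By compactness, this happens for all
of $\partial\Omega$ by some time $t_0$. In that cone $(Z+X)r>r$, so
$\Psi_t(\partial\Omega)$ goes to infinity uniformly. Hence $L_x$ is properly
embedded. Moreover $Q>0$ on $L_x$ outside the compact set $\Psi_{t_0}(\Omega)$, so
$Q\geq0$ on $C(L_x)$. This cone is $\phi_t$-invariant, so \eqref{eq:cones} gives
$C(L_x)\subset\Lambda$.

On $\Lambda$ we have $H=0$, since the flow preserves the cells, and $Xr\geq0$ off
the zero section, by \eqref{eq:cones}. So Lemma \ref{lem:perturb} makes $L_x$ an
object of $F(T^*K)$. \qed

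\subsection{Proof of Theorem \ref{thm:tilt}}
Let $\cF$ be the sheaf of $L_x[d_\alpha]$. By (F2), it is constructible along the
cells. The antipodal map of $T^*K$ corresponds to Verdier duality \cite{Nad09}, so
$\bD\cF$ is the sheaf of $L_{-x}[d_\alpha]$, and $-x$ satisfies the same hypothesis
as $x$. It therefore suffices to show that $(\bD\cF)_{p_\beta}$ lies in degree
$-d_\beta$ for every $\beta$.

Let $i:Y=S^-_\beta\hookrightarrow K$. It is transverse to the strata, so
$i^!\bD\cF=i^*\bD\cF[-2d_\beta]$. The flow preserves the strata and contracts $Y$
to $p_\beta$, so $\Gamma(Y,i^*\bD\cF)=(\bD\cF)_{p_\beta}$
\cite[\S\S3.7, 5.4]{KS}. Hence
\[
\Hom(\cF,i_*\bC_Y)\simeq\Gamma(Y,i^!\bD\cF)[-2(n-d_\beta)]
\simeq(\bD\cF)_{p_\beta}[-2n].
\]
We must show that this complex lies in degree $2n-d_\beta$.

\emph{Step 1: the test brane.} Embed $K$ equivariantly in $\bP(V)$, and let
$p_\beta$ be the line through a vector $e_\beta$ of a weight basis. Let $\sigma$ be
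the coordinate dual to $e_\beta$. The variety $\overline Y$ lies in the span of
$e_\beta$ and the vectors of smaller weight, so $Y=\overline Y\cap\{\sigma\neq0\}$.
Give $\cO(1)$ a Hermitian metric that is flat near $p_\alpha$, and define $L_Y$
using a function $m$ equal to $\|\sigma\|^2$ on $Y$. Then $\log m$ is pluriharmonic
on the part of $Y$ near $p_\alpha$. Since $\sigma$ is a weight vector,
$v(\log\|\sigma\|^2)$ extends to a differentiable function $g$ on all of $K$.

\emph{Step 2: $C(L_Y)\subset\Lambda^-$.} View $dg$ as a vertical vector field on
$T^*K$. Then $X'=X+dg$ is complete and tangent to $L_Y$. Since $XQ$ is positive
definite and $dg$ contributes only $O(r)$, we have $X'Q>0$ outside a compact set.
So if $Q(\xi)$ exceeds some constant, $Q$ increases along the whole forward
$X'$-trajectory of $\xi$.

Every forward trajectory in $L_Y$ ends up over a fixed compact neighborhood of
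$p_\beta$ in $Y$. Over that neighborhood, $L_Y$ is within bounded distance of
$T^*_YK$, on which $Q$ is negative definite by Lemma \ref{lem:convex}. So $Q$ is
bounded above there, and hence on all of $L_Y$. Thus $Q\leq0$ on $C(L_Y)$. This
cone is $\phi_t$-invariant, because $\phi_tL_Y$ differs from $L_Y$ by translation
by a bounded one-form. Now apply \eqref{eq:cones}.

\emph{Step 3: the degrees.} The closures of $L_x$ and $\Lambda^-$ in the
compactification meet only at $x$. By Step 2, the set $L_x\cap e^tL_Y$ therefore
lies in any given neighborhood of $x$ for $t\ll0$. The map $\Psi_t$ takes the pair
$(L_x,\phi_{-t}L_Y)$ to $(L_x,e^tL_Y)$, and $\phi_{-t}L_Y$ is the standard brane
defined by $m\circ\phi_t$. After replacing $m$ by $m\circ\phi_t$, we may thus assume
that the compact set $L_x\cap L_Y$ lies over a coordinate chart in which
$\log m|_Y$ is pluriharmonic.

The points of $L_x\cap L_Y$ correspond to the critical points of $\log m-\re f$ on
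$S_\alpha\cap Y$. Add to $\log m$ a small function that is linear and generic in the
chart, so that they are nondegenerate. By pluriharmonicity, each has Morse index
$\dim_\bC(S_\alpha\cap Y)=d_\alpha-d_\beta$.

The degree of such a point in $\Hom(L_x,L_Y)$ is its Morse index plus the real
codimension of $S_\alpha$. To see this, take local coordinates in which $S_\alpha$
and $Y$ are coordinate subspaces. After translation by an exact one-form, the pair
of Lagrangians is a product of three pairs:
\begin{itemize}
\item (zero section, graph), along $S_\alpha\cap Y$, contributing the Morse index;
\item (zero section, fiber), in the other directions of $S_\alpha$, contributing $0$;
\item (fiber, zero section), normal to $S_\alpha$, contributing $2(n-d_\alpha)$.
\end{itemize}
Including the shift by $d_\alpha$, every generator has degree
$(d_\alpha-d_\beta)+2(n-d_\alpha)+d_\alpha=2n-d_\beta$. By (F3), this proves the
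theorem. \qed

\section{The big tilting brane in $T^*\cB$}\label{sec:big}

Let $\mu:T^*\cB\to\fg^*$ be the moment map of $G$, so that $\mu_N=\mu|_\fn$. The
union of the conormal bundles of the Schubert cells is
$\Lambda=\mu_N^{-1}(0)$. Write $L=L_\psi$. The next lemma collects the elementary
geometry of $L$ (compare \cite{Cam,Jin16}).

\begin{lemma}\label{lem:geometry}
\leavevmode
\begin{enumerate}
\item[(a)] $L$ is closed, and is the graph of an exact algebraic one-form on
$S_{w_0}$.
\item[(b)] $C(L)\subset\Lambda$.
\item[(c)] No covector in $L$ annihilates $\ker d\pi_s$, for any simple reflection
$s$.
\end{enumerate}
\end{lemma}

\begin{proof}
A covector at $y$ lies in $L$ when its value on the vector field of each
$A\in\fn$ is $\psi(A)$. The set $L$ is closed and algebraic, and it is
$N$-invariant because $\psi$ is a character. If $w\neq w_0$, some simple root
vector fixes $p_w$, and $\psi$ is nonzero on it. So $L$ has no points over $S_w$.
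The group $N$ acts simply transitively on $S_{w_0}\cong N$, and there $L$ is the
graph of $df$, where $f:N\to\bC$ is the homomorphism with derivative $\psi$. This
proves (a).

Part (b) holds because $\mu_N$ is linear on fibers and constant on $L$. For (c), it
suffices by $N$-invariance to work at $p_{w_0}$. There $\ker d\pi_s$ is spanned by
the vector field of a root vector for $-w_0\alpha_s$, where $\alpha_s$ is the
simple root of $s$. This root is simple, so $\psi$ is nonzero on that vector.
\end{proof}

\begin{prop}\label{prop:object}
$L$ is an object of $F(T^*\cB)$, and $\cF_L$ is Schubert-constructible.
\end{prop}

\begin{proof}
Let $\check\rho\in\operatorname{Lie}T$ take the value $1$ on every simple root, and
let $\phi_t=\exp(t\check\rho)$. Since $\psi$ has weight $-1$, we have
$\phi_tL=e^{-t}L$. Take a Hermitian norm on $\fg^*$ for which the weight spaces
are orthogonal, and put $r=|\mu|$. This is a metric, as $\mu$ is injective on each
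fiber.

The flow preserves the cells, so $H=0$ on $\Lambda$. The map $\mu$ is equivariant
and sends $\Lambda$ into $(\fg/\fn)^*$, where $\check\rho$ has nonnegative weights.
So $Xr\geq0$ on $\Lambda$ off the zero section. By Lemma \ref{lem:geometry}(b),
both Lemma \ref{lem:perturb} and (F2) apply.
\end{proof}

\begin{prop}\label{prop:vanish}
$\pi_{s*}\cF_L=0$ for every simple reflection $s$.
\end{prop}

\begin{proof}
Write $\pi=\pi_s$, and suppose that $\cE=\pi_*\cF_L$ is nonzero. Let
$S\subset G/P_s$ be a Schubert cell of largest dimension on which $\cE$ is nonzero,
and let $y$ be its $T$-fixed point. The opposite cell $S^-$ through $y$ is an
affine space, on which we take coordinates $z$ centered at $y$. It is transverse to
all Schubert cells, it meets $S$ only at $y$, and every other cell that it meets
has larger dimension than $S$. So $\cE|_{S^-}$ is supported at $y$.

By Sard's theorem, we can choose a ball $D=\{|z|<c\}\subset S^-$ whose boundary is
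also transverse to all Schubert cells. (If $S^-$ is a point, then $D=\{y\}$.) Let
$i:Y=\pi^{-1}(D)\hookrightarrow\cB$. Define the standard brane $L_Y$ by a function
$m$ pulled back from $G/P_s$ and equal to $(c^2-|z|^2)^2$ on $D$.

Every covector in $L_Y$ annihilates $\ker d\pi$. So $L\cap L_Y=\emptyset$ by Lemma
\ref{lem:geometry}(c).

Each covector in $L_Y$ restricts on $Y$ to a real multiple of $d|z|^2$, and this
restriction is bounded over compact subsets of $Y$. Hence $C(L_Y)$ consists of
covectors conormal to $Y$ or to $\partial Y$. Both manifolds are transverse to every
$S_w$, because $\pi$ maps $S_w$ submersively onto a Schubert cell. So $C(L_Y)$
misses $\Lambda$, and $L^\infty\cap L_Y^\infty=\emptyset$ by Lemma
\ref{lem:geometry}(b).

Now (F3) gives $\Hom(\cF_L,i_*\bC_Y)=0$. By adjunction and Verdier duality, this
complex is, up to shift, the dual of
\[
\Gamma_c(Y,\cF_L)\simeq\Gamma_c(D,\cE)\simeq\cE_y .
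\]
This contradicts $\cE_y\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}]
Let $p=p_{w_0}$. The fiber $T^*_p\cB$ is the standard brane of the skyscraper
$\bC_p$. By Lemma \ref{lem:geometry}(a), it meets $L$ transversely in one point,
and not at infinity. Deforming $df$ to zero near $p$ shows that this point has the
same degree as the generator of $\Hom(\bC_\cB,\bC_p)$, namely zero. So (F3) gives
$\Hom(\cF_L,\bC_p)\simeq\bC$, that is, $(\cF_L)_p\simeq\bC$. By Propositions
\ref{prop:object} and \ref{prop:vanish}, the sheaf $\cF_L[n]$ satisfies the
hypotheses of Lemma \ref{lem:criterion}. It is therefore the big tilting sheaf.
\end{proof}

\end{document}
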